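\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Lap}{Lap}

\title{Continual Counting with Expiring Privacy:\\ Optimal Error for Every Expiration Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curator publishes the running count of a binary stream of length $T$ under pure differential privacy. The privacy loss allowed for a record is an arbitrary nondecreasing function of its age. I give explicit formulas for the optimal maximum error and the optimal mean squared error. They are tight up to a constant factor in the error and an arbitrarily small proportional change in the privacy loss. The optimal mechanism passes each record through a sequence of counters, with a longer delay before each one. The formulas reveal a sharp threshold. If the loss allowed at age $d$ is $\eps\log d$, the optimal maximum error is of order $\log T$ for $\eps<1$ and of order $\log T/\log\log T$ for $\eps>1$.
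\end{abstract}

\section{Introduction}

How accurately can a running count be published if the privacy of each record fades with age? A visit to a clinic or a website may be highly sensitive on the day it happens and much less so a year later. The standard model of differential privacy under continual observation protects every record equally and forever. Some deployed systems instead reset the privacy budget at fixed intervals, which lets losses pile up.

Privacy with expiration, introduced by \citet{Bolot}, lies between these extremes. An \emph{expiration function} $G$ specifies the loss $G(d)$ that a record may have suffered by age $d$. \citet{AHPSU} give an algorithm for polylogarithmic functions, show that it is optimal for certain functions, and ask about functions that grow more slowly. In this paper, I determine the optimal error for every expiration function, up to an arbitrarily small proportional change in that function.

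The curator faces a tradeoff between \emph{staleness} and \emph{noise}. If she waits before using a record, she may reveal more about it, so she needs less noise. But the count she publishes in the meantime leaves the record out. This tradeoff recurs at every time scale, and all scales draw on the same privacy budget. I separate the scales in two steps.

First, I build a mechanism in which a record enters a sequence of counters, each covering a longer period and each fed after a longer delay. The expiration constraint then becomes a list of bounds on the partial sums of the counters' budgets.

Second, I show that an accurate mechanism lets an observer locate a change in the input. This forces the error to fluctuate within every window in which the allowed loss is less than the logarithm of the window's length. Fluctuations at well-separated scales add up.

The two steps give matching bounds. By Theorem~\ref{thm:max}, the optimal maximum error is the sum of three terms, minimized over an initial delay $B$. The first is the delay itself. The second is about $(\log T)/G(B)$, the cost of being accurate at all times at once. The third is a sum over the \emph{binding} scales, those ages $d$ at which $G(d)<\log(d/B)$. The other scales cost nothing more.

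For $G(d)=\eps\log^a d$ with $a<1$, the optimal error is of order $\log^{2-a}T$, so the algorithm of \citet{AHPSU} is optimal for these slowly growing functions. For $a>1$, it is of order $\log T/(\log\log T)^a$, which is below their bound of $O(\log T)$. At $a=1$, the rate jumps as $\eps$ crosses $1$. If protection simply ends at age $W$, the optimal error is of order $\min\{W,\ \log T+\log^2W\}$.

Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:example} works through an example. Section~\ref{sec:reduce} carries out the two steps above. Section~\ref{sec:opt} states the optimal maximum error and derives rates. Section~\ref{sec:mse} treats mean squared error. Section~\ref{sec:concl} concludes, and Appendix~\ref{sec:proofs} contains all proofs.

\subsection{Related literature}\label{sec:lit}

Private continual counting begins with \citet{DNPR} and \citet{CSS}, whose binary tree mechanism has maximum error $O(\eps^{-1}\log^2T)$. Matching lower bounds were proved only recently, by \citet{BDL} and \citet{HL}. The latter also show that the optimal mean squared error is of order $\eps^{-2}\log^3T$. These lower bounds are stated for a constant privacy loss $\eps\le1$. They do not apply once the allowed loss exceeds $1$, as it eventually does under any unbounded expiration function.

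The closest paper is \citet{AHPSU}. For $G(d)$ of order $\log^ad$, they obtain mean squared error $O(1+\log^{3-2a}T)$ when $a\ne3/2$, and maximum error $O(\log T)$ when $a\ge1$. They also prove that maximum error $C$ requires $C\,G(2C)$ to be at least of order $\log(T/C)$. I take three ideas from them: an initial delay, an uneven split of the budget across scales, and their packing argument, which yields the second term of my formula. Their lower bound uses $G$ at a single age. Mine depends on the whole function, and my mechanism introduces a new delay at every level.

My lower bound for a single window follows the strategy of \citet{BDL} and \citet{HL}: hide a shift at one leaf of a tree, recover its location from the errors, and apply group privacy. Both papers relate this strategy to the decoder of \citet{GKKMW}. Comparing subtrees through their extreme values or their means, and telescoping along a path, also appears in \citet{HL}. I use a counting argument on a wide tree, which gives the exact constant in the threshold. I then apply it conditionally on the past and add up the results across scales.

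One of my counters restarts a tree whenever a sparse vector test detects a large error. This combines the private partitions of \citet{DNRR} with the use of such tests to correct errors in \citet{SU}.

\section{Model}\label{sec:model}

At each time $t=1,\dots,T$, a curator receives a bit $x_t\in\{0,1\}$. The running count is $S_t=x_1+\dots+x_t$. A \emph{mechanism} publishes a real number $Y_t$, which is a function of $x_1,\dots,x_t$ and of the curator's internal randomness. Its error is $Z_t=Y_t-S_t$. Logarithms are natural unless a base is shown.

An \emph{expiration function} is a nondecreasing map $G\colon\{0,1,2,\dots\}\to[0,\infty]$. A mechanism is \emph{$G$-private} if, for all $i\le t$, all streams $x,x'$ that differ only at time $i$, and all measurable $E$,
\begin{equation}\label{eq:priv}
\P_x\big((Y_1,\dots,Y_t)\in E\big)\le e^{G(t-i)}\,\P_{x'}\big((Y_1,\dots,Y_t)\in E\big).
\end{equation}
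There is no constraint if $G(t-i)=\infty$. This is the definition in \citet{AHPSU}, who write $G=\eps g$. If $G$ is constant, it is ordinary differential privacy.

\subsection{Curator's problem}

Fix a failure probability $\beta\in(0,1/3]$. The \emph{optimal maximum error} $\alpha(G)$ is the infimum of all $C\ge1$ for which some $G$-private mechanism satisfies
\[
\P_x\Big(\max_{t\le T}|Z_t|\le C\Big)\ge1-\beta\qquad\text{for every stream }x.
\]
The problem is to find $\alpha(G)$ for all $G$, $T$, and $\beta$.

\subsection{Discussion of assumptions}

\paragraph{Binary records} The lower bounds hold a fortiori for records in $[0,1]$. The upper bounds use integer noise at some scales, so they rely on the records being integers. Since the count is an integer, I do not distinguish among errors below $1$.

\paragraph{Known horizon} The mechanism may depend on $G$, $T$, and $\beta$. The lower bounds place no restriction on its form or its running time.

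\section{One-window example}\label{sec:example}

This section illustrates the main forces informally. Suppose that $G(d)=\eps$ for $d<W$ and $G(d)=\infty$ for $d\ge W$. Cut time into windows of length $W$. Once a window is $W$ steps old, its total can be published exactly, so at most two windows need to be estimated at any time. The curator has three options.

\begin{enumerate}[(i)]
\item \emph{Wait.} She can ignore the recent windows. The error is of order $W$.
\item \emph{Run a tree in each window.} A typical window then has maximum error of order $\eps^{-1}\log^2W$. But there are about $T$ noise terms, each of scale $\eps^{-1}\log W$, and the largest is of order $\eps^{-1}\log W\log T$. The curator can avoid this product by monitoring the error privately and restarting the tree when the error is large. This gives order $\eps^{-1}(\log^2W+\log T)$.
\item \emph{Perturb each bit.} Integer noise with privacy loss $\eps$ alters about $We^{-\eps}$ bits per window. If $\eps$ is well below $\log W$, this is far worse than a tree. If $\eps$ is well above $\log W$, most windows have no error, and the term $\log^2W$ disappears.
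\end{enumerate}

The general solution uses (i) at the shortest scales. At each longer scale, it chooses between (ii) and (iii).

\section{Separating the time scales}\label{sec:reduce}

\subsection{Counters}

An \emph{$n$-counter} receives integers $v_1,\dots,v_n$ in order. After each one, it estimates the sum so far. It is \emph{$\eps$-private} if its entire output is $\eps$-differentially private with respect to a change of one input by $1$.

\begin{prop}[Counters]\label{prop:counters}
There is an absolute constant $K_0$ such that the following $n$-counters exist for all $n=2^h\ge2$, $\eps>0$, and $s\ge1$.
\begin{enumerate}[(i)]
\item The \emph{tree counter} is $\eps$-private. Its estimates are unbiased and have variance at most $K_0h^3/\eps^2$.
\item The \emph{restarted counter} is $\eps$-private. With probability at least $1-e^{-s}$, its maximum error is at most $K_0(h^2+s)/\eps$.
\item The \emph{direct counter} is $(\eps+\log n)$-private. Its estimates are unbiased and have variance at most $K_0/\eps^2$. With probability at least $1-e^{-s}$, its maximum error is at most $K_0s/\eps$.
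\end{enumerate}
\end{prop}

Part (i) is the binary tree mechanism. Part (iii) applies the geometric mechanism of \citet{GRS} to each input.

\subsection{Nested delays}

Choose an integer $B\ge1$ and integers $0=m_0<m_1<\dots<m_J$ with $2^{m_J}B>T$. Let
\[
W_j=2^{m_j}B,\qquad h_j=m_j-m_{j-1},\qquad n_j=2^{h_j}.
\]
A \emph{$j$-block} is an interval of times $(cW_j,(c+1)W_j]$, with $c\ge0$ an integer. For $j=1,\dots,J$, give each $j$-block its own independent $n_j$-counter, called a \emph{level-$j$ counter}. Its inputs are the totals of the $(j-1)$-blocks inside that $j$-block. Each total is fed to the counter $W_{j-1}$ steps after its block ends.

\begin{prop}[Nested delays]\label{prop:delay}
Suppose that each level-$j$ counter is $\eps_j$-private and that
\begin{equation}\label{eq:budget}
\eps_1+\dots+\eps_j\le G(W_{j-1}),\qquad j=1,\dots,J.
\end{equation}
Then there is a $G$-private mechanism whose error $Z_t$, for each $t$, is the sum of a deterministic term of size less than $2B$ and the errors of at most two estimates per level, all from different counters.
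\end{prop}

Without the delays, a record at the end of a long block would enter every level at once and would exhaust the whole budget at age $0$.

\subsection{Locating a shift}\label{sec:shift}

The lower bounds use a random stream. Let $B$ be a multiple of $4$, and call the intervals $((c-1)B,cB]\subset[1,T]$ \emph{cells}. Draw $v_1,v_2,\dots$ independently and uniformly from $\{0,\dots,B/2\}$. Set the first $v_c$ bits of cell $c$ to $1$. Set all other bits to $0$.

Fix integers $k\ge2$, $H\ge1$, and $1\le u\le B/4$, and a number $\delta\in(0,1)$. A \emph{window} is an interval $I$ divided into $k^H$ consecutive \emph{leaves}, each made of the same number of whole cells. Arrange the leaves in a complete $k$-ary tree, and identify each node with the interval it covers. The \emph{summary} of a node is either the maximum or the mean of $Z_t$ over the node, with the same choice throughout the tree.

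An internal node is \emph{calm} if the summaries of any two of its children differ by less than $u/2$. A leaf is \emph{marked} if at most $\delta H$ of its $H$ ancestors are not calm. Let $F$ be the fraction of leaves that are marked.

\begin{prop}[Locating a shift]\label{prop:shift}
Consider a $G$-private mechanism with outputs in $\{0,\dots,T\}$. Conditional on all inputs and outputs before the window $I$,
\[
\E F\le 2\cdot6^H\,k^{-(1-\delta)H}\,e^{uG(|I|)}.
\]
\end{prop}

To see the idea, change the number of ones in a leaf by $u$ while holding the outputs fixed. Every later error shifts by $u$. At a calm node, the shift is visible as a step in the children's summaries, and the step identifies the child containing the leaf up to three possibilities. A marked leaf can therefore be nearly recovered from the shifted errors. Privacy forbids this unless $e^{uG(|I|)}$ is almost as large as the number of leaves. With $k$ large, the factor $6^H$ is negligible in this comparison.

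\section{Optimal maximum error}\label{sec:opt}

\subsection{Main result}

Fix a delay $B\in\{1,\dots,T\}$. An integer $m\ge1$ is a \emph{binding scale} if
\[
2^mB\le T\qquad\text{and}\qquad G(2^mB)<m\log2.
\]
Let $\MM_B$ denote the set of binding scales. With the conventions $1/0=\infty$ and $1/\infty=0$, define
\[
\Psi_B(G)=B+\frac{\log\big(T/(\beta B)\big)}{G(B)}+\sum_{m\in\MM_B}\frac{m}{G(2^mB)},
\]
and let $\Psi(G)=\min\{T,\Psi_1(G),\dots,\Psi_T(G)\}$.

\begin{thm}[Optimal maximum error]\label{thm:max}
For each $\eta\in(0,1)$, there is a constant $K$, depending only on $\eta$, such that for every horizon $T$, every $\beta\in(0,1/3]$, and every expiration function $G$,
\[
\alpha\big((1+\eta)G\big)\le K\,\Psi(G)\qquad\text{and}\qquad\alpha\big((1-\eta)G\big)\ge\Psi(G)/K.
\]
\end{thm}

The optimal mechanism starts a new level each time $G$ has grown by a small fixed proportion. It uses direct counters at the levels where it can afford them and restarted counters elsewhere. The budgets grow geometrically, so the cost of being accurate at all times is essentially paid once, at the first level.

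For the lower bound, consider a binding scale $m$. Proposition~\ref{prop:shift} implies that a window of length $2^mB$ is likely to contain a leaf whose maximum error lies below the window's maximum by order $m^2/G(2^mB)$. That leaf contains many windows at a much smaller binding scale, so the argument can be repeated inside it. The successive drops cannot add up to more than the range of the error.

\subsection{Comparative statics}

I now show how the error responds to the speed of expiration. Write $f\asymp g$ if $f/g$ is bounded above and away from zero for large $T$. In the corollaries, $\beta=1/3$.

\begin{cor}[Rates]\label{cor:rates}
Fix $\eps>0$ and $a$. Then $\alpha(G)$ has the following order, with constants that depend only on $\eps$ and $a$.
\begin{center}
\begin{tabular}{lll}
\toprule
$G(d)$ & Parameters & $\alpha(G)$\\
\midrule
$\eps\log^a(d+2)$ & $0\le a<1$ & $\log^{2-a}T$\\
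$\eps\log(d+2)$ & $\eps<1$ & $\log T$\\
$\eps\log(d+2)$ & $\eps>1$ & $\log T/\log\log T$\\
$\eps\log^a(d+2)$ & $a>1$ & $\log T/(\log\log T)^a$\\
$\eps d^a$ & $a>0$ & $(\log T)^{1/(1+a)}$\\
$\eps$ if $d<W$, else $\infty$ & $1\le W\le T$ & $\min\{W,\ \log T+\log^2W\}$\\
\bottomrule
\end{tabular}
\end{center}
\end{cor}

The second and third rows show that a small proportional change in $G$ can change the error by an unbounded factor. For $G(d)=\log(d+2)$ exactly, the theorem only places the error between the two rates.

The same threshold appears without expiration. The next result extends the bounds of \citet{BDL} and \citet{HL} from $\eps\le1$ to essentially the largest possible range.

\begin{cor}[No expiration]\label{cor:const}
Fix $\eta\in(0,1)$, and let $G\equiv\eps$. If $1\le\eps\le(1-\eta)\log T$, then $\alpha(G)\asymp\eps^{-1}\log^2T$. If $\eps\ge(1+\eta)\log T$, then $\alpha(G)\asymp1$. The constants depend only on $\eta$.
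\end{cor}

\section{Mean squared error}\label{sec:mse}

In some applications, accuracy matters on average rather than at all times at once. Let $\mu(G)$ be the infimum of all $C^2\ge1$ for which some $G$-private mechanism satisfies $T^{-1}\sum_t\E_xZ_t^2\le C^2$ for every stream $x$. Define
\[
\Phi_B(G)=B^2+\frac1{G(B)^2}+\sum_{m\in\MM_B}\frac{m^2}{G(2^mB)^2},
\]
and let $\Phi(G)=\min\{T^2,\Phi_1(G),\dots,\Phi_T(G)\}$.

\begin{thm}[Optimal mean squared error]\label{thm:mse}
For each $\eta\in(0,1)$, there is a constant $K$, depending only on $\eta$, such that for every $T$ and $G$,
\[
\mu\big((1+\eta)G\big)\le K\,\Phi(G)\qquad\text{and}\qquad\mu\big((1-\eta)G\big)\ge\Phi(G)/K.
\]
The mechanism for the upper bound satisfies $\E_xZ_t^2\le K\,\Phi(G)$ at every time $t$.
\end{thm}

The same scales bind as before, but their contributions now add in squares.

\begin{cor}[Mean squared rates]\label{cor:mse}
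In the six rows of Corollary~\ref{cor:rates}, the order of $\mu(G)$ is, respectively,
\[
\log^{3-2a}T,\qquad\log T,\qquad1,\qquad1,\qquad1,\qquad1+\log^3W.
\]
\end{cor}

Thus the rate $\log^{3-2a}T$ of \citet{AHPSU} is optimal for $a<1$. For $1<a<3/2$, it can be improved to a constant.

\section{Conclusion}\label{sec:concl}

When privacy expires, the accuracy of a running count is governed by a comparison between the allowed loss and the logarithm of a record's age. Scales at which the loss is smaller force additional error, and the other scales do not. Nested delays let the curator pay for each scale only when the budget for it becomes available. Two questions remain open: the exact rate when $G(d)/\log d$ tends to $1$, and the corresponding theory for approximate differential privacy.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

I use the Laplace mechanism, adaptive composition, and closure under post-processing; see \citet{DR}. If $\xi\sim\Lap(b)$, then $\P(|\xi|>rb)=e^{-r}$, $\E e^{|\xi|/(2b)}=2$, and $\E\xi^2=2b^2$. I also use the following result \citep[Theorem 3.23]{DR}.

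\medskip
\noindent\emph{Sparse vector test.} Let $q_1,q_2,\dots$ be queries of sensitivity at most $1$, and let $\theta$ be a constant. Draw $\rho\sim\Lap(2/\eps)$ and $\nu_i\sim\Lap(4/\eps)$ independently. Reporting the first $i$ with $q_i+\nu_i\ge\theta+\rho$, or that there is none, is $\eps$-differentially private.
\medskip

Iterating \eqref{eq:priv} gives \emph{group privacy}. If two streams differ in at most $u$ positions, all in $[t-d,t]$, then the probabilities they assign to any event about $(Y_1,\dots,Y_t)$ are within a factor $e^{uG(d)}$.

In the proofs of the theorems, $\delta=\eta/8$. The notation $f\lesssim g$ means that $f\le Kg$ for a constant $K$ that depends only on $\eta$. Given $B$, write
\[
\gamma_m=G(2^mB)/\log2.
\]
Then $\gamma_m$ is nondecreasing in $m$, and an integer $m\ge1$ with $2^mB\le T$ is binding if and only if $\gamma_m<m$.

\subsection{Proof of Proposition~\ref{prop:counters}}

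\paragraph{Tree counter} Add independent $\Lap(b)$ noise, with $b=(h+1)/\eps$, to the total of each dyadic subinterval of $\{1,\dots,n\}$. Each input lies in $h+1$ such intervals, so this is $\eps$-private. Each prefix is a disjoint union of at most $h+1$ of them. Adding their noisy totals gives an unbiased estimate with variance at most $2(h+1)b^2\le16h^3/\eps^2$.

The errors depend only on the noise. By Markov's inequality and a union bound,
\begin{equation}\label{eq:tree}
\P\big(\text{maximum error}\ge14h^2/\eps\big)\le2^h\cdot2^{h+1}e^{-7h/2}\le1/4.
\end{equation}

\paragraph{Restarted counter} Let
\[
\eps'=\eps/3,\qquad A=14h^2/\eps',\qquad\Delta=6(s+\log6n)/\eps',\qquad\theta=A+\Delta.
\]
The counter runs in phases and keeps a carry, which starts at $0$. A phase that begins at index $a$ runs a fresh $\eps'$-private tree counter on $v_a,v_{a+1},\dots$, padded with zeros. This gives estimates $\hat V_i$ of $V_i=v_a+\dots+v_i$. The phase also runs a fresh $\eps'$-private sparse vector test, with threshold $\theta$, on the queries $|\hat V_i-V_i|$.

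If the test does not fire at $i$, output the carry plus $\hat V_i$. If it fires, add $V_i+\xi$ to the carry, where $\xi\sim\Lap(1/\eps')$. Then output the carry and begin a new phase at $i+1$.

First I check privacy. The \emph{transcript} of a phase consists of its last index, the tree estimates up to that index, and the noisy total if the test fired. The outputs are a function of the transcripts. Given the tree estimates, the queries have sensitivity at most $1$. By composition, the transcript of one phase is $\eps$-private.

I show by backward induction on $a$ that the sequence of all transcripts, starting from index $a$, is $\eps$-private. Let two inputs differ at index $i\ge a$, and split any event according to the last index of the first phase. If that index is less than $i$, the first transcript has the same sub-probability law under both inputs, and the continuation is $\eps$-private by induction. If it is at least $i$, the first transcript is $\eps$-private, and the continuation has the same law under both inputs. In each case, the probabilities are within a factor $e^\eps$. Summing over the cases proves the claim.

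Now I check accuracy. Draw all noise in advance: one $\nu_i$ for each index $i\le n$, and a tree noise vector, a threshold noise $\rho_p$, and a carry noise $\xi_p$ for each potential phase $p$. There are at most $n$ phases. Let $q=\lceil s\rceil+1$, and consider three events.
\begin{enumerate}[(a)]
\item $|\nu_i|\le2\Delta/3$ and $|\rho_p|\le\Delta/3$ for all $i,p\le n$. This fails with probability at most $e^{-s}/3$.
\item At least one of the first $q$ trees has maximum error less than $A$. By \eqref{eq:tree}, this fails with probability at most $4^{-q}\le e^{-s}/4$.
\item $\sum_{p\le q}|\xi_p|\le2(q+s+2)/\eps'$. This fails with probability at most $2^qe^{-q-s-2}\le e^{-s}/7$.
\end{enumerate}
Suppose that all three hold. By (a), a test fires only when the tree's error is at least $A$. By (b), fewer than $q$ tests fire, so (c) bounds the error in the carry. When the test does not fire, the tree's error is at most $\theta+\Delta$. The total error is $O((h^2+s)/\eps)$.

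\paragraph{Direct counter} Add to each input an independent integer $\zeta_i$, with $\P(\zeta_i=z)$ proportional to $(e^{-\eps}/n)^{|z|}$. Publish the prefix sums. This is $(\eps+\log n)$-private and unbiased. Since
\[
\E e^{\eps|\zeta_i|}\le1+2\sum_{z\ge1}n^{-z}\le1+4/n,
\]
the sum $\Sigma=\sum_i|\zeta_i|$ satisfies $\E e^{\eps\Sigma}\le e^4$. Every error is at most $\Sigma$ in size. Finally, $\P(\Sigma>(4+s)/\eps)\le e^{-s}$ and $\E\Sigma^2\le2e^4/\eps^2$.

\subsection{Proof of Proposition~\ref{prop:delay}}

Fix $t\le T$. For $j=0,\dots,J$, let
\[
\tau_j=W_j\max\{\lfloor t/W_j\rfloor-1,\,0\}.
\]
Then $\tau_0\ge\tau_1\ge\dots\ge\tau_J=0$ and $t-\tau_j<2W_j$. By time $t$, every $(j-1)$-block that ends by $\tau_{j-1}$ has been fed to level $j$.

The interval $(\tau_j,\tau_{j-1}]$ starts at a multiple of $W_j$, ends at a multiple of $W_{j-1}$, and has length less than $2W_j$. Its total is therefore a sum of at most two prefix sums of different level-$j$ counters, and their estimates are available at time $t$. Let $Y_t$ be the sum of these estimates over all $j$. It estimates $S_{\tau_0}$, and $0\le S_t-S_{\tau_0}<2B$. This gives the stated decomposition of the error.

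For privacy, note that $x_i$ affects one input of one counter at each level. At level $j$, that input is not fed before time $i+W_{j-1}$. The counters are independent, so the loss by time $t$ is at most the sum of $\eps_j$ over the levels with $W_{j-1}\le t-i$. By \eqref{eq:budget} and the monotonicity of $G$, this sum is at most $G(t-i)$.

\subsection{Proof of Proposition~\ref{prop:shift}}

Fix the inputs and outputs before $I$. Let $v$ be the vector of cell values in $I$, and let $y$ be the vector of outputs in $I$. The earlier outputs do not depend on $v$. Hence $v$ is conditionally uniform on its range $\mathcal V$, and the conditional probability $p(y\mid v)$ is the probability of the whole output history divided by a number that does not depend on $v$. By group privacy,
\begin{equation}\label{eq:cond}
p(y\mid v)\le e^{uG(|I|)}\,p(y\mid v')
\end{equation}
whenever $v'$ is obtained from $v$ by changing one cell value by $u$.

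Given $v$ and a leaf $\ell$, obtain $v'$ by adding $\sigma u$ to the value of the first cell of $\ell$. Take $\sigma=1$ if the result is at most $B/2$, and $\sigma=-1$ otherwise. Since $u\le B/4$, we have $v'\in\mathcal V$. The triple $(v',\ell,\sigma)$ determines $v$.

Let $D(v',y)$ be the number of pairs $(\ell,\sigma)$ that arise in this way from some $v$ for which $\ell$ is marked under $(v,y)$. By \eqref{eq:cond},
\[
\E F=\frac1{k^H|\mathcal V|}\sum_{v,y}\ \sum_{\ell\text{ marked}}p(y\mid v)\le\frac{e^{uG(|I|)}}{k^H|\mathcal V|}\sum_{v',y}D(v',y)\,p(y\mid v').
\]
It suffices to prove that $D(v',y)\le2\cdot6^Hk^{\delta H}$.

Fix $(v',y)$. There are two choices of $\sigma$. There are at most $2^H$ choices for the set of depths at which the ancestor of $\ell$ is not calm under $(v,y)$, and this set has at most $\delta H$ elements. Fix these choices and build the path to $\ell$ from the root. At a depth in the set, there are at most $k$ ways to continue. I claim that there are at most three at any other depth.

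Let $a_1,\dots,a_k$ be the summaries of the children of the current node, computed under $(v',y)$. If $\ell$ lies in child $i$, then under $(v,y)$, child $r$ has summary $a_r$ for $r<i$ and $a_r+\sigma u$ for $r>i$. Suppose that children $i\ge2$ and $i'\ge i+2$ were both possible. Compare child $1$ with child $i+1$. Calmness in the two cases gives
\[
|a_1-a_{i+1}-\sigma u|<u/2\qquad\text{and}\qquad|a_1-a_{i+1}|<u/2,
\]
which is a contradiction. So at most two children other than the first are possible. This proves the claim, and hence $D(v',y)\le2\cdot2^H\cdot3^Hk^{\delta H}$.

\subsection{Three lemmas on scales}

Throughout this subsection, fix $B\le T$ with $G(B)>0$. The first lemma allocates the budget.

\begin{lem}\label{lem:alloc}
Suppose that $G$ is finite. There are levels $0=m_0<\dots<m_J$ with $2^{m_J}B>T$, a partition of $\{1,\dots,J\}$ into \emph{tree levels} and \emph{direct levels}, and numbers $e_j>0$ with the following properties. Set $\eps_j=e_j$ at tree levels and $\eps_j=e_j+\log n_j$ at direct levels. Then \eqref{eq:budget} holds for the function $(1+\eta)G$. Moreover, for $p=1,2$,
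\[
\sum_j\frac1{e_j^p}\lesssim\frac1{G(B)^p},\qquad
\sum_{j\text{ tree}}\frac{h_j^{p+1}}{e_j^p}\lesssim\frac1{G(B)^p}+\sum_{m\in\MM_B}\frac{m^p}{\gamma_m^p}.
\]
\end{lem}

\begin{proof}
Let $M=\lfloor\log_2(T/B)\rfloor$. Given $m_{j-1}\le M$, let $g_j=\gamma_{m_{j-1}}$. Let $m_j$ be the least $m\le M$ with $\gamma_m\ge(1+\delta)g_j$. If there is none, set $m_j=M+1$ and $J=j$. By construction,
\begin{equation}\label{eq:geo}
g_{j+1}\ge(1+\delta)g_j\ \text{ for }j<J,\qquad\gamma_m<(1+\delta)g_j\ \text{ for }m<m_j.
\end{equation}
Call level $j$ direct if $m_j\le(1+\delta)^2g_j$, and a tree level otherwise. Set $e_j=\delta^2g_j\log2$.

By \eqref{eq:geo}, $\sum_{i\le j}\delta^2g_i\le\delta(1+\delta)g_j$. If $i^*$ is the last direct level up to $j$, then the sum of $h_i$ over the direct levels up to $j$ is at most $m_{i^*}\le(1+\delta)^2g_j$. Therefore,
\[
\eps_1+\dots+\eps_j\le(1+\delta)(1+2\delta)\,g_j\log2\le(1+\eta)\,G(W_{j-1}).
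\]
The bound on $\sum_je_j^{-p}$ follows from the geometric growth of $g_j$. That bound also covers the tree levels with $m_j<2/\delta$, since $h_j\le m_j$.

Now consider a tree level with $m_j\ge2/\delta$. There are at least $\delta m_j/4$ integers $m$ with $m_j/(1+\delta)\le m<m_j$. Each satisfies
\[
\gamma_m<(1+\delta)g_j<m_j/(1+\delta)\le m,
\]
so each is binding. Hence
\[
\frac{h_j^{p+1}}{e_j^p}\lesssim\sum_{m\in\MM_B,\ m<m_j}\frac{m^p}{g_j^p}.
\]
Sum over $j$ and exchange the order of summation. For fixed $m$, \eqref{eq:geo} shows that the sum of $g_j^{-p}$ over the levels with $m_j>m$ is $\lesssim\gamma_m^{-p}$.
\end{proof}

The second lemma applies Proposition~\ref{prop:shift} at a binding scale. Let $B$ be a multiple of $4$, and set
\[
\kappa=\lceil\delta^{-1}\log_26\rceil,\qquad k=2^\kappa,\qquad H_m=\lfloor(1-\delta)m/\kappa\rfloor.
\]
An \emph{aligned interval of scale $m$} is an interval $(c2^mB,(c+1)2^mB]\subset[1,T]$, with $c$ an integer. An \emph{$m$-window} is such an interval, divided into $k^{H_m}$ leaves. Its leaves are aligned intervals of scale $m-\kappa H_m\ge\delta m$.

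\begin{lem}\label{lem:one}
There is an integer $\bar m\ge1$, depending only on $\eta$, with the following property. Consider a $(1-\eta)G$-private mechanism with outputs in $\{0,\dots,T\}$. Let $m\ge\bar m$ be binding, and let $u$ be an integer with $1\le u\le\min\{m/\gamma_m,\,B/4\}$. Then $H_m\ge m/(2\kappa)$. Moreover, in every $m$-window, conditional on all earlier inputs and outputs,
\[
\E F\le\tfrac12k^{-\delta H_m}.
\]
\end{lem}

\begin{proof}
Write $H=H_m$. We have $6\le k^\delta$ and $\kappa H\ge(1-\delta)m-\kappa$. Also, $u(1-\eta)G(2^mB)\le(1-8\delta)m\log2$. Proposition~\ref{prop:shift} gives
\[
k^{\delta H}\,\E F\le2k^{-(1-3\delta)H}\,2^{(1-8\delta)m}\le2^{1+\kappa-4\delta m}.
\]
Both claims hold once $m$ is large enough in terms of $\eta$.
\end{proof}

The third lemma thins out the scales. Call a set of scales \emph{separated} if any two of its elements $m'<m$ satisfy $m'\le\delta m/2$.

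\begin{lem}\label{lem:sep}
For $p\in\{1,2\}$ and any $m^*$, there is a separated set $\mathcal A$ of binding scales, all at least $m^*$, such that
\[
\sum_{m\in\MM_B,\ m\ge m^*}\frac{m^p}{\gamma_m^p}\lesssim\sum_{m\in\mathcal A}\frac{m^{p+1}}{\gamma_m^p}.
\]
\end{lem}

\begin{proof}
Group the scales on the left side into classes $[2^i,2^{i+1})$. If $m$ is the least element of a nonempty class, then that class contributes at most $2^pm^{p+1}/\gamma_m^p$, because $\gamma$ is nondecreasing. Choose an integer $q$ with $2^{q-1}\ge2/\delta$. Split the least elements according to the residue of $i$ modulo $q$. Each of the $q$ parts is separated. Take the part with the largest sum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}

Given $B$, write $\lambda=\log(T/(\beta B))$. For $B\le T$, we have $\lambda\ge\log3>1$.

\paragraph{Upper bound} Publishing zero has error at most $T$. So it suffices to achieve error $\lesssim\Psi_B(G)$ for each $B$ with $G(B)>0$. Capping $G$ at $T+\log(1/\beta)$ leaves $\MM_B$ unchanged and increases $\Psi_B$ by at most $1$. We may therefore assume that $G$ is finite.

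Take the levels from Lemma~\ref{lem:alloc}. Use restarted counters at tree levels and direct counters at direct levels. Apply Proposition~\ref{prop:counters} with $e_j$ in place of $\eps$ and with $s=\lambda+\log3$. By Proposition~\ref{prop:delay}, the resulting mechanism is $(1+\eta)G$-private.

At most $\sum_j\lceil T/W_j\rceil\le3T/B$ counters are used. With probability at least $1-\beta$, all of them meet their error bounds. On this event,
\[
\max_t|Z_t|\lesssim B+\sum_j\frac\lambda{e_j}+\sum_{j\text{ tree}}\frac{h_j^2}{e_j}\lesssim\Psi_B(G),
\]
by Lemma~\ref{lem:alloc} with $p=1$.

\paragraph{Lower bound} Consider a $(1-\eta)G$-private mechanism whose maximum error is at most $C\ge1$ with probability at least $1-\beta$ on every stream. Round each output to the nearest element of $\{0,\dots,T\}$. This preserves privacy and increases each error by at most $1/2$. After increasing $C$ by a factor of at most $3$, we may assume that $C$ is an integer and that the rounded mechanism has this guarantee.

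Let $B=12C$. If $B>T$, then $\Psi(G)\le T<12C$, and we are done. So assume $B\le T$. I show that $\Psi_B(G)\lesssim C$.

\medskip
\noindent\emph{Step 1: Packing.} This step is the argument of \citet{AHPSU}. Let $N=\lfloor T/(3C)\rfloor\ge2T/B$. For $i\le N$, let $E_i$ be the event that $i$ is the first positive integer with $Y_{3Ci}>C$. On the stream whose ones are exactly the times in $(3C(i-1),3Ci]$, the event $E_i$ has probability at least $2/3$. On the zero stream, the events $E_i$ are disjoint, and each implies an error larger than $C$.

Since $E_i$ depends only on the outputs up to time $3Ci$, group privacy gives $\beta\ge\frac23Ne^{-3CG(3C)}$. Hence $G(B)>0$ and
\begin{equation}\label{eq:pack}
\lambda/G(B)\le3C=B/4.
\end{equation}

\noindent\emph{Step 2: One scale.} From now on, draw the stream as in Section~\ref{sec:shift}, and use maxima as summaries. Let $m\ge\bar m$ be binding, and set $u_m=\lfloor m/\gamma_m\rfloor\ge1$. Since $m\log2\le\lambda$, inequality \eqref{eq:pack} gives $u_m\le B/4$. So Lemma~\ref{lem:one} applies with $u=u_m$. Let
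\[
R_m=\delta H_mu_m/2\gtrsim m^2/\gamma_m.
\]
Call an $m$-window $I$ \emph{deep} if it has a leaf $\ell$ with $\max_\ell Z\le\max_IZ-R_m$.

Suppose that $I$ is not deep. Walk down from the root as follows. At a calm node, move to a uniformly random child. At any other node, move to the first child with the smallest maximum. The maximum never increases along the walk, and each move of the second kind lowers it by at least $u_m/2$. So there are fewer than $\delta H_m$ such moves, and the walk ends at a marked leaf. It reaches any given leaf with probability at most $k^{-(1-\delta)H_m}$. Therefore $F\ge k^{-\delta H_m}$.

By Lemma~\ref{lem:one} and Markov's inequality, each $m$-window is deep with probability at least $1/2$, conditional on all earlier inputs and outputs. Whether a window is deep is determined by the inputs and outputs up to its end. Hence, among any $r$ consecutive $m$-windows, the probability that none is deep is at most $2^{-r}$.

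\medskip
\noindent\emph{Step 3: Adding the scales.} Let $m^*$ be the least integer $m\ge\bar m$ with $2^{\delta m/2}\ge\log_2(24T/B)$. Then $(m^*)^2\lesssim\lambda$. By \eqref{eq:pack}, the binding scales below $m^*$ contribute $\lesssim C$ to $\Psi_B(G)$. Apply Lemma~\ref{lem:sep} with $p=1$, and write $\mathcal A=\{a_1>\dots>a_r\}$. If $\mathcal A$ is empty, we are done. Otherwise, consider three events.
\begin{enumerate}[(a)]
\item $\max_t|Z_t|\le C$. This fails with probability at most $1/3$.
\item The first $a_1$-window is deep. This fails with probability at most $1/2$.
\item For each $i<r$, every leaf of every $a_i$-window contains a deep $a_{i+1}$-window.
\end{enumerate}
By separation, each leaf in (c) contains at least $2^{\delta a_i/2}\ge\log_2(24T/B)$ consecutive $a_{i+1}$-windows. These leaves are distinct aligned intervals, so there are at most $2T/B$ of them. By Step 2, (c) fails with probability at most $1/12$.

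Thus all three events hold with positive probability. Fix such an outcome. Start in the first $a_1$-window and pass to a leaf whose maximum is lower by at least $R_{a_1}$. Inside that leaf, choose a deep $a_2$-window, and continue in the same way. The maximum starts at no more than $C$ and ends at no less than $-C$. Therefore,
\[
2C\ge\sum_{m\in\mathcal A}R_m\gtrsim\sum_{m\in\mathcal A}\frac{m^2}{\gamma_m}\gtrsim\sum_{m\in\MM_B,\ m\ge m^*}\frac m{\gamma_m}.
\]
Together with \eqref{eq:pack}, this gives $\Psi_B(G)\lesssim C$.

\subsection{Proof of Theorem~\ref{thm:mse}}

\paragraph{Upper bound} Publishing zero has squared error at most $T^2$. Fix $B$ with $G(B)>0$. Capping $G$ at $T$ increases $\Phi_B$ by at most $1$, so assume that $G$ is finite. Take the levels from Lemma~\ref{lem:alloc}. Use tree counters at tree levels and direct counters at direct levels, with $e_j$ in place of $\eps$. By Proposition~\ref{prop:delay}, the mechanism is $(1+\eta)G$-private. The counters are independent and unbiased, so for every $t$,
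\[
\E_xZ_t^2\lesssim B^2+\sum_j\frac1{e_j^2}+\sum_{j\text{ tree}}\frac{h_j^3}{e_j^2}\lesssim\Phi_B(G).
\]

\paragraph{Lower bound} Consider a $(1-\eta)G$-private mechanism with mean squared error at most $C^2\ge1$ on every stream. After rounding and doubling $C$, we may assume that its outputs lie in $\{0,\dots,T\}$. Let $B$ be the least multiple of $4$ with $B\ge18C$. If $B>T$, then $\Phi(G)\le T^2\lesssim C^2$. So assume $B\le T$. Draw the stream as in Section~\ref{sec:shift}, and use means as summaries.

\medskip
\noindent\emph{Step 1: One cell.} I claim that $G(B)>1/B$. Suppose not. Let $t$ lie in the second half of cell $c$, and fix the values of the earlier cells. Then $S_t$ is a constant plus $v_c$. By group privacy, the probability of each value of $Y_t$, given any $v_c$, is at least $e^{-1/2}$ times its probability given $v_c=0$. Hence
\[
\E Z_t^2\ge e^{-1/2}\operatorname{Var}(v_c)\ge e^{-1/2}B^2/48.
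\]
At least $T/4$ times $t$ are of this kind. So $C^2\ge B^2/317$, contrary to $B\ge18C$.

\medskip
\noindent\emph{Step 2: One scale.} Let $m\ge\bar m$ be binding, and set $u_m=\min\{\lfloor m/\gamma_m\rfloor,\,B/4\}$. For an $m$-window $I$, let $V(I)$ be the variance of the leaf means across the leaves of $I$. By the law of total variance, $V(I)$ is the expected sum, over the ancestors of a uniformly random leaf, of the variance of their children's means. At a node that is not calm, this variance is at least $u_m^2/(8k)$. Thus
\[
V(I)\ge(1-F)\,\delta H_m\,u_m^2/(8k).
\]
Lemma~\ref{lem:one} gives $\E F\le1/2$, so $\E V(I)\gtrsim mu_m^2$.

\medskip
\noindent\emph{Step 3: Adding the scales.} Let $\mathcal A$ be a nonempty separated set of binding scales, all at least $\bar m$. The windows of the largest scale in $\mathcal A$ cover an interval $[1,T']$ with $T'\ge T/2$. On this interval, let $Z^{(a)}$ be obtained from $Z$ by averaging over each aligned interval of scale $a$. The average of $V(I)$ over the $m$-windows in $[1,T']$ is
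\[
\frac1{T'}\big\|Z^{(m-\kappa H_m)}-Z^{(m)}\big\|_2^2.
\]
By separation, the ranges $[m-\kappa H_m,\,m]$ are disjoint for $m\in\mathcal A$. So these differences are projections of $Z$ onto mutually orthogonal subspaces. Taking expectations gives
\begin{equation}\label{eq:orth}
\sum_{m\in\mathcal A}mu_m^2\lesssim C^2.
\end{equation}

Apply \eqref{eq:orth} first to singletons. Since $C\le B$, there is $m^*\ge\bar m$, depending only on $\eta$, such that $u_m<B/4$ for every binding $m\ge m^*$. For these scales, $u_m\ge m/(2\gamma_m)$. Now apply \eqref{eq:orth} to the set from Lemma~\ref{lem:sep} with $p=2$. This gives
\[
\sum_{m\in\MM_B,\ m\ge m^*}m^2/\gamma_m^2\lesssim C^2.
\]
The binding scales below $m^*$ contribute $\lesssim G(B)^{-2}$, and $G(B)^{-2}<B^2$ by Step 1. Hence $\Phi_B(G)\lesssim C^2$.

\subsection{Proof of Corollaries~\ref{cor:rates}--\ref{cor:mse}}

By the theorems, it suffices to evaluate $\Psi$ and $\Phi$ at $G/(1\pm\eta')$ for one small $\eta'>0$. In each row of Corollary~\ref{cor:rates}, choose $\eta'$ so that this rescaling keeps $\eps$ within the stated range. Write $L=\log T$ and $M=\lfloor\log_2(T/B)\rfloor$. For the rows, constants may depend on $\eps$ and $a$.

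\paragraph{Rows 1 and 2} Here $a\le1$. Taking $B=1$ gives $\Psi=O(L^{2-a})$ and $\Phi=O(L^{3-2a})$. For the lower bounds, delays $B\ge L^2$ already cost at least this much. If $B<L^2$ and $T$ is large, every $m\in[M/2,M]$ is binding; in row 2 this uses $\eps<1$. There are order $L$ such scales, and each has $m/G(2^mB)$ of order $L^{1-a}$.

\paragraph{Rows 3 to 5} The binding scales are bounded by a constant, uniformly in $B$. Thus $\Phi\asymp1$, and $\Psi$ has the order of $\min_B\{B+\log(3T/B)/G(B)\}$. In rows 3 and 4, take $B=\lceil\sqrt L\rceil$ for the upper bound. For the lower bound, note that $G(B)=O(\log^aL)$ whenever $B\le L$. In row 5, the two terms balance at $B\asymp L^{1/(1+a)}$.

\paragraph{Row 6} For $B\ge W$, we have $\Psi_B=B$ and $\Phi_B=B^2$. For $B<W$,
\[
\Psi_B\asymp B+\log(3T/B)+\log^2(W/B),\qquad\Phi_B\asymp B^2+\log^3(W/B).
\]
Up to constant factors, both expressions are minimized at $B=1$.

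\paragraph{Constant $G$} Take $\eta'=\eta/2$. For $1\le\eps\le(1-\eta)L$, the choice $B=1$ gives $\Psi=O(L^2/\eps)$. For the lower bound, we may assume $B<L^2$. Since $\eps/(1-\eta')\le(1-\eta/2)L$, all scales with $(1-\eta/2)L<m\log2\le M\log2$ are binding. For large $T$, there are order $\eta L$ of them, and each contributes order $L/\eps$. Finally, if $\eps\ge(1+\eta)L$, then no scale is binding for $\eps/(1+\eta')$, and $\Psi_1=O(1)$.

\end{document}
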